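\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\af}{\mathit{af}}
\newcommand{\Af}{\mathit{Af}}

\begin{document}

\title{The complexity of the minimum and maximum \\ forcing numbers of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The forcing number of a perfect matching is the least number of its edges that distinguish it from all other perfect matchings of the graph. The notion comes from the study of resonance in chemistry. Its smallest and largest values over all perfect matchings, called the minimum and the maximum forcing number of the graph, have been determined for many special families. In 2004, Afshani, Hatami, and Mahmoodian asked for the complexity of computing the maximum forcing number of a graph, and the minimum forcing number of a planar graph.

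We answer both questions. Deciding whether the maximum forcing number is at least $k$ is $\Sigma_2^p$-complete, even for bipartite graphs of maximum degree $3$. Computing the minimum forcing number is NP-hard for planar bipartite graphs of maximum degree $3$. In fact, unless P=NP, it cannot be approximated on these graphs within a factor $n^{1-\varepsilon}$ for any $\varepsilon>0$, whereas a factor $n/2$ is trivial. The same results hold for anti-forcing numbers. Our starting point is an encoding of clauses by alternating paths that Faenza, Powers, and Zhang devised for popular matchings.
\end{abstract}

\section{Introduction}

Perfect matchings appear under several names: as assignments in optimization, as dimer configurations in statistical physics, and as Kekul\'e structures in chemistry. In each setting, fixing a few edges of a perfect matching may determine all the others. A subset of a perfect matching $M$ that lies in no other perfect matching is a \emph{forcing set} of $M$, and the size of a smallest one is the \emph{forcing number} of $M$. This parameter was introduced by Klein and Randi\'c~\cite{KR} as the innate degree of freedom of a Kekul\'e structure, and it received its current name from Harary, Klein, and \v{Z}ivkovi\'c~\cite{HKZ}. Different perfect matchings of a graph can have very different forcing numbers. Much of the literature concerns the two extremes, the \emph{minimum} and the \emph{maximum forcing number} of the graph; see the survey~\cite{CC}.

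When the matching is part of the input, the situation in bipartite graphs is well understood. Adams, Mahdian, and Mahmoodian~\cite{AMM} proved that computing its forcing number is NP-hard, even when the maximum degree is $3$. For planar bipartite graphs, Pachter and Kim~\cite{PK} deduced from the Lucchesi--Younger theorem~\cite{LY} that the forcing number equals the maximum number of disjoint alternating cycles, and it can then be computed in polynomial time.

Less is known when the matching has to be chosen. Afshani, Hatami, and Mahmoodian~\cite{AHM} showed that computing the minimum forcing number is NP-hard for bipartite graphs of maximum degree $4$. They left two questions open: how hard is it to compute the maximum forcing number of a graph, and how hard is it to compute the minimum forcing number of a \emph{planar} graph? The first question is raised again in~\cite{LZ}, and the second in~\cite{GK}. The progress we are aware of consists of tractable special cases. The maximum forcing number of a hexagonal system equals its Clar number~\cite{XBZ}, which can be found by linear programming~\cite{AA}. Gorsky and Kre{\ss}in~\cite{GK} compute all forcing numbers of an outerplanar graph in polynomial time.

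\smallskip

\noindent {\bf Our contribution.} We settle both questions, for bipartite graphs of maximum degree $3$. The maximum forcing number problem is complete for $\Sigma_2^p$. Hence it is in neither NP nor coNP, unless the polynomial hierarchy collapses. The minimum forcing number problem is NP-complete on planar graphs, and admits no $n^{1-\varepsilon}$-approximation there unless P=NP. By the result of Pachter and Kim, the difficulty in the planar case lies entirely in the choice of the matching.

The first reduction builds on the proof by Faenza, Powers, and Zhang~\cite{FPZ} that it is NP-hard to find a popular matching avoiding two given edges. They store a truth assignment in a matching and use forbidden edges to keep that matching in the intended form. Each clause becomes an alternating path that visits its literals in series and is interrupted by any true literal, and consistency edges join all positive occurrences of a variable to all negative ones. We close these paths into cycles and divide the variables in two groups, one set by the matching and the other by the forcing set. This gives $\Sigma_2^p$-hardness when some edges are forbidden. The main new ingredient is a gadget on ten vertices that removes this restriction: alternating cycles can cross the gadget, but a matching that crosses it becomes easier to force.

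In the second reduction the matching again stores an assignment, and a violated constraint shows up as a large number of disjoint alternating cycles. The constraints are imposed by ladders, which play the role of the exclusive-or lines of Garey, Johnson, and Tarjan~\cite{GJT}. Matchings with constraints on pairs of edges go back to Plaisted and Zaks~\cite{PZ}. Gadgets that penalize unwanted matchings are used in~\cite{AHM}, and ladders are used in hardness proofs for the perfect matching polytope in~\cite{NS}. Our results do not cover the maximum forcing number of planar bipartite graphs (a problem in NP, by~\cite{PK}), nor the minimum forcing number of hexagonal systems.

\smallskip

\noindent {\bf Organization of the paper.} Section~\ref{sec:problems} states the problems and the two theorems, and Section~\ref{sec:def} collects some elementary facts. Section~\ref{sec:reduction} reduces quantified satisfiability to the maximum forcing number problem with forbidden edges. Section~\ref{sec:max} eliminates the forbidden edges, which proves the first theorem. Section~\ref{sec:min} treats planar graphs. Consequences for anti-forcing numbers and for the forcing spectrum are derived in Section~\ref{sec:last}.

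\section{Problems and statement of main results}\label{sec:problems}

Unless we say otherwise, graphs are simple and have a perfect matching. The two sides of a bipartite graph are called $A$ and $B$. Let $M$ be a perfect matching of a graph $G$. A set $S\subseteq M$ \emph{forces} $M$, or is a \emph{forcing set} of $M$, if no other perfect matching of $G$ contains $S$. We write $f(G,M)$ for the minimum size of such a set. The \emph{forcing spectrum} of $G$ is the set of values $f(G,M)$, as $M$ ranges over the perfect matchings of $G$. Its smallest element is denoted by $f(G)$ and its largest by $F(G)$.

\begin{problem}[Maximum forcing number -- \texttt{maxf}]
{\bf Given:} A graph $G$ and $k\in\N$. {\bf Decide:} Whether $F(G)\geq k$.
\end{problem}

\begin{problem}[Minimum forcing number -- \texttt{minf}]
{\bf Given:} A graph $G$ and $k\in\N$. {\bf Decide:} Whether $f(G)\leq k$.
\end{problem}

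The first theorem locates \texttt{maxf} on the second level of the polynomial hierarchy.

\begin{theorem}\label{thr:max}
\texttt{maxf} is $\Sigma_2^p$-complete, even for bipartite graphs of maximum degree $3$.
\end{theorem}

The second theorem concerns planar graphs. Here $n$ is the number of vertices of the input graph.

\begin{theorem}\label{thr:min}
\texttt{minf} is NP-complete for planar bipartite graphs of maximum degree $3$. Moreover, unless P=NP, there is no $\varepsilon>0$ for which $f(G)$ can be approximated on these graphs within a factor $n^{1-\varepsilon}$ in polynomial time.
\end{theorem}

The exponent cannot be improved. If $G$ has a unique perfect matching, then $f(G)=0$. Otherwise $f(G)\geq 1$, and any perfect matching is a forcing set of itself of size $n/2$.

\section{Definitions and basic facts from the theory of forcing sets}\label{sec:def}

Given a perfect matching $M$, a cycle is \emph{$M$-alternating} if every second edge of it belongs to $M$. An $M$-alternating cycle through a vertex $v$ therefore contains the edge of $M$ at $v$. The following characterization is well known (see e.g.~\cite{CC}), and we use it throughout without further reference.

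\begin{lemma}\label{lem:cycles}
A set $S\subseteq M$ forces $M$ if and only if every $M$-alternating cycle contains an edge of $S$.
\end{lemma}

\begin{proof}
If an $M$-alternating cycle $Z$ avoids $S$, then $M\triangle Z$ is another perfect matching containing $S$. If $M'\neq M$ is a perfect matching containing $S$, then $M\triangle M'$ contains an $M$-alternating cycle, and this cycle avoids $S$.
\end{proof}

One can test in polynomial time whether $S$ forces $M$: for each $e\in M\setminus S$, delete $e$ and the endpoints of the edges in $S$, and look for a perfect matching. It follows that \texttt{minf} is in NP. It also follows that \texttt{maxf} is in $\Sigma_2^p$, since it asks whether there \emph{exists} $M$ such that \emph{all} subsets of $M$ of size less than $k$ fail to force $M$.

Large degrees can be removed by a standard vertex splitting.

\begin{lemma}\label{lem:degree}
Given a bipartite graph $G=(V,E)$, one can construct in polynomial time a bipartite graph of maximum degree at most $3$ that has at most $|V|+4|E|$ vertices and the same forcing spectrum as $G$. If $G$ is planar, so is the new graph.
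\end{lemma}

\begin{proof}
Let $v$ have degree $d\geq 4$. Partition the edges at $v$ into a set $E_1$ of two edges and a set $E_2$ of $d-2$ edges. If $G$ is planar, take the edges of $E_1$ to be consecutive around $v$ in a plane drawing. Replace $v$ by a path $v_1,w,v_2$, and attach the edges of $E_i$ to $v_i$. The resulting graph $G'$ is bipartite, and it is planar if $G$ is.

Let $M$ be a perfect matching of $G$ whose edge $e$ at $v$ lies in $E_i$. Then $M':=M\cup\{wv_{3-i}\}$ is a perfect matching of $G'$, and $M\mapsto M'$ is a bijection between the perfect matchings of the two graphs. Hence a subset of $M$ forces $M$ in $G$ if and only if it forces $M'$ in $G'$. Every perfect matching of $G'$ that contains $e$ also contains $wv_{3-i}$, so in a forcing set of $M'$ we may replace $wv_{3-i}$ by $e$. Thus $f(G',M')=f(G,M)$.

Each such step adds two vertices and decreases $\sum_u\max\{\deg(u)-3,0\}$ by one. At most $2|E|$ steps are needed.
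\end{proof}

For a set $R$ of \emph{forbidden} edges such that $G-R$ has a perfect matching, we define
$$F(G;R):=\max\{f(G,M) : M \hbox{ is a perfect matching of $G$ and } M\cap R=\emptyset\}.$$
The forcing numbers in this definition are taken in $G$. So the edges of $R$ are excluded from $M$, but alternating cycles may use them.

\section{The reduction}\label{sec:reduction}

\subsection{From a quantified formula to $G(\psi)$}

Let $\psi$ be a CNF formula with clauses $c_1,\dots,c_m$, whose variables are partitioned into sets $X$ and $Y$. An assignment $\tau$ of $X$ is \emph{extendable} if, together with some assignment of $Y$, it satisfies $\psi$. Deciding whether some assignment of $X$ is not extendable is $\Sigma_2^p$-complete~\cite{Sto,Wra}. We may assume that every clause has at least two literals and mentions no variable twice. Indeed, tautologies and repeated literals can be deleted, and a clause $(\ell)$ can be replaced by $(\ell\vee y)\wedge(\ell\vee\neg y)$ with a new variable $y\in Y$.

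The bipartite graph $G(\psi)$ is assembled from vertex-disjoint pieces of two kinds. A \emph{cell} $p$ is a single edge, with endpoints $a(p)\in A$ and $b(p)\in B$. A \emph{switch} is a $4$-cycle. We take:
\begin{itemize}
\item a cell $p(\ell,j)$ for each of the $2|X\cup Y|$ literals $\ell$ and each $j\in\{0,1,\dots,m\}$;
\item a cell $z(x)$ for each $x\in X$;
\item a switch $r_x,t_x,s_x,t_{\neg x}$ for each $x\in X$, with $r_x,s_x\in B$ and $t_x,t_{\neg x}\in A$.
\end{itemize}
The pieces are joined by a set $R$ of edges, which will be the forbidden ones. It consists of the following.
\begin{itemize}
\item \emph{Consistency edges.} For each literal $\ell$ and all $i,j\in\{0,\dots,m\}$, join $a(p(\ell,i))$ to $b(p(\neg\ell,j))$.
\item \emph{Clause edges.} For each clause $c_j=(\ell_1\vee\dots\vee\ell_k)$ and each $i\in\{1,\dots,k\}$, join $a(p(\ell_i,j))$ to $b(p(\ell_{i+1},j))$, where $\ell_{k+1}:=\ell_1$.
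\item \emph{Control edges.} For each $x\in X$, join $a(z(x))$ to $s_x$. For both $\ell\in\{x,\neg x\}$, join $t_\ell$ to $b(z(x))$, join $t_\ell$ to $b(p(\ell,0))$, and join $a(p(\ell,0))$ to $r_x$.
\end{itemize}
Every edge has one end in $A$ and one in $B$, and no edge is listed twice.

For an assignment $\tau$ of $X$, let $M_\tau$ consist of all cells and, for each $x\in X$, of the edges $r_xt_\ell$ and $s_xt_{\neg\ell}$, where $\ell\in\{x,\neg x\}$ is the literal that is true under $\tau$. The components of $G(\psi)-R$ are the cells and the switches. Hence the matchings $M_\tau$ are exactly the perfect matchings of $G(\psi)$ that avoid $R$. Set
$$N:=(m+1)\,|X\cup Y|+|X|.$$

\begin{lemma}\label{lem:main}
For each assignment $\tau$ of $X$ we have $f(G(\psi),M_\tau)\geq N$, with equality if and only if $\tau$ is extendable. In particular, $F(G(\psi);R)\geq N+1$ if and only if some assignment of $X$ is not extendable.
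\end{lemma}

This is the combination of Lemmas~\ref{lem:sound} and~\ref{lem:complete} below. We fix $\tau$ until the end of the section.

\subsection{Some alternating cycles of $M_\tau$}

The following cycles are $M_\tau$-alternating. In (iii)--(v), $x$ is any variable of $X$ and $\ell\in\{x,\neg x\}$ is the literal that is true under $\tau$.
\begin{enumerate}[(i)]
\item For each variable $v$ and all $i,j$, the $4$-cycle formed by the cells $p(v,i)$, $p(\neg v,j)$ and two consistency edges.
\item For each clause $c_j$, the \emph{clause cycle} formed by the clause edges of $c_j$ and the cells $p(\ell',j)$ with $\ell'\in c_j$.
\item The switch of $x$, whose matching edges are $r_xt_\ell$ and $s_xt_{\neg\ell}$.
\item The cycle $s_x,t_{\neg\ell},b(z(x)),a(z(x))$, whose matching edges are $s_xt_{\neg\ell}$ and $z(x)$.
\item The cycle $r_x,t_\ell,b(p(\ell,0)),a(p(\ell,0))$, whose matching edges are $r_xt_\ell$ and $p(\ell,0)$.
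\end{enumerate}

\subsection{From forcing sets to assignments}

\begin{lemma}\label{lem:sound}
Every forcing set $S$ of $M_\tau$ has at least $N$ edges. If $|S|=N$, then $\tau$ is extendable.
\end{lemma}

\begin{proof}
By the cycles (i), for each variable $v$ the set $S$ contains all $m+1$ cells $p(v,\cdot)$ or all $m+1$ cells $p(\neg v,\cdot)$. By the cycles (iii), it contains an edge of each switch. Hence $|S|\geq N$.

Suppose that $|S|=N$. Then $S$ contains no cell $z(x)$ and exactly one edge of each switch. Moreover, for each variable it contains all the cells of one literal and no cell of the other. Let $\sigma$ be the assignment of $X\cup Y$ under which a literal is true if and only if its cells are in $S$. Since $S$ meets every clause cycle, $\sigma$ satisfies $\psi$.

It remains to compare $\sigma$ with $\tau$. Let $x\in X$, and let $\ell$ be its literal that is true under $\tau$. As $z(x)\notin S$, cycle (iv) gives $s_xt_{\neg\ell}\in S$, and so $r_xt_\ell\notin S$. Then cycle (v) gives $p(\ell,0)\in S$. Thus $\ell$ is true under $\sigma$, and $\sigma$ extends $\tau$.
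\end{proof}

\subsection{From assignments to forcing sets}

\begin{lemma}\label{lem:complete}
If an assignment $\sigma$ of $X\cup Y$ extends $\tau$ and falsifies $h$ clauses, then $f(G(\psi),M_\tau)\leq N+h$.
\end{lemma}

\begin{proof}
Let $S$ consist of all cells of the literals that are true under $\sigma$, the edge of $M_\tau$ at $s_x$ for each $x\in X$, and one cell from the clause cycle of each falsified clause. Then $|S|=N+h$. Suppose that an $M_\tau$-alternating cycle $Z$ avoids $S$. Then $Z$ also avoids all endpoints of edges in $S$.

Let $x\in X$, and let $\ell$ be its true literal. The vertices $s_x$ and $t_{\neg\ell}$ are not on $Z$. The vertex $a(z(x))$ has only one neighbor other than $s_x$, so it is not on $Z$, and neither is its partner $b(z(x))$. The neighbors of $t_\ell$ are $r_x$, $s_x$, $b(z(x))$, and $b(p(\ell,0))$. The last three are not on $Z$, so $t_\ell$ is not on $Z$, and neither is its partner $r_x$.

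Therefore $Z$ visits only cells of false literals. Each consistency edge has an end in a cell of a true literal, so $Z$ consists of cells and clause edges. The only cycles of this form are the clause cycles. But $S$ meets every clause cycle, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thr:max}}\label{sec:max}

We now show that forbidden edges can be simulated in the unconstrained problem.

\begin{lemma}\label{lem:forbid}
Let $G_0$ be a bipartite graph on $W$ vertices, and let $R\subseteq E(G_0)$ be such that $G_0-R$ has a perfect matching. One can construct in polynomial time a bipartite graph $G$ with
$$F(G)=2W|R|+F(G_0;R).$$
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.3cm,y=1.8cm,v/.style={circle,draw,fill=white,inner sep=1pt,font=\small}]
\node[v] (a1) at (1,1) {$a_1$}; \node[v] (b2) at (2,1) {$b_2$}; \node[v] (a3) at (3,1) {$a_3$};
\node[v] (b4) at (4,1) {$b_4$}; \node[v] (a5) at (5,1) {$a_5$};
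\node[v] (b1) at (1,0) {$b_1$}; \node[v] (a2) at (2,0) {$a_2$}; \node[v] (b3) at (3,0) {$b_3$};
\node[v] (a4) at (4,0) {$a_4$}; \node[v] (b5) at (5,0) {$b_5$};
\draw (a1)--(b2)--(a3)--(b4)--(a5);
\draw (b1)--(a2)--(b3)--(a4)--(b5);
\foreach \i in {1,...,5} {\draw[line width=1.8pt] (a\i)--(b\i);}
\draw (a5)--(b1);
\draw[dashed] (a1)--(0.2,1);
\draw[dashed] (b5)--(5.8,0);
\end{tikzpicture}
\caption{The gadget $H$. Rungs are bold, and the two connectors are dashed.}
\label{fig:H}
\end{figure}

Let $H$ be the graph in Figure~\ref{fig:H}. It has vertices $a_1,\dots,a_5\in A$ and $b_1,\dots,b_5\in B$. Its edges are the pairs $a_ib_j$ with $|i-j|\leq 1$, and the \emph{chord} $a_5b_1$. The edges $a_ib_i$ are the \emph{rungs}. Let $H':=H-\{a_1,b_5\}$. We need three properties of these graphs.

\begin{claim}\label{cl:H}
$F(H)\leq 2$.
\end{claim}

\begin{proof}
The only perfect matching containing the chord is $M^*=\{a_5b_1,a_4b_5,a_1b_2,a_2b_3,a_3b_4\}$, so the chord forces $M^*$. Any other perfect matching $M$ is of the form $\{a_ib_{\pi(i)}: 1\leq i\leq 5\}$, where $\pi$ is a product of disjoint transpositions of consecutive integers. Every such transposition moves $2$ or $4$. So, among the perfect matchings without the chord, $M$ is determined by its edges at $a_2$ and $a_4$, and also by its edges at $b_2$ and $b_4$. The first pair forces $M$ unless it is contained in $M^*$, that is, unless it equals $\{a_2b_3,a_4b_5\}$. In that case the second pair is $\{a_3b_2,a_5b_4\}$, which is not contained in $M^*$ and hence forces $M$.
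\end{proof}

\begin{claim}\label{cl:Hprime}
$F(H')\leq 1$.
\end{claim}

\begin{proof}
In $H'$, the neighbors of $a_5$ are $b_4$ and $b_1$. The first choice extends to one perfect matching and the second to three:
$$\{\underline{a_2b_1},a_3b_2,a_4b_3,a_5b_4\},\qquad \{a_2b_2,\underline{a_3b_3},a_4b_4,a_5b_1\},$$
$$\{\underline{a_2b_3},a_3b_2,a_4b_4,a_5b_1\},\qquad \{a_2b_2,\underline{a_3b_4},a_4b_3,a_5b_1\}.$$
Each underlined edge appears in only one of the four.
\end{proof}

\begin{claim}\label{cl:rungs}
Let $M$ be the perfect matching of $H$ formed by the rungs. If $S\subseteq M$ meets all $M$-alternating cycles of $H$, then $|S|\geq 3$ or $S=\{a_2b_2,a_4b_4\}$.
\end{claim}

\begin{proof}
Any two consecutive rungs lie on an alternating $4$-cycle. The only set of at most two indices that meets each of $\{1,2\},\{2,3\},\{3,4\},\{4,5\}$ is $\{2,4\}$.
\end{proof}

\noindent\emph{Proof of Lemma~\ref{lem:forbid}.} We obtain $G$ from $G_0$ by replacing each edge $uv\in R$, where $u\in A$ and $v\in B$, with a \emph{chain} of $W$ new copies of $H$. We join $u$ to $b_5$ in the first copy, $a_1$ in each copy to $b_5$ in the next, and $a_1$ in the last copy to $v$. These $W+1$ edges are the \emph{connectors} of the chain. The graph $G$ is bipartite.

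Let $M$ be a perfect matching of $G$. Each copy of $H$ has five vertices on each side, with one connector attached to each side. So $M$ contains both of these connectors or neither. Consequently $M$ contains all the connectors of a chain, in which case we say that it \emph{uses} the chain, or none of them. On each copy, $M$ induces a perfect matching of $H'$ in the first case, and of $H$ in the second. The \emph{projection} of $M$ is the set $M_0$ consisting of the edges of $M$ in $E(G_0)\setminus R$ and the edges of $R$ whose chain is used. It is a perfect matching of $G_0$.

We first prove the upper bound. In each copy, choose a smallest forcing set of the matching that $M$ induces on $H$ or $H'$, and let $T$ be the union of these sets. Then $M$ is the only perfect matching of $G$ that contains $T$ and has projection $M_0$. By Claims~\ref{cl:H} and~\ref{cl:Hprime}, a used chain contributes at most $W$ edges to $T$, and any other chain at most $2W$.

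Suppose that $M$ uses some chain. Then $|T|\leq 2W|R|-W$. Add to $T$ the at most $W$ edges of $M$ that cover vertices of $G_0$. These edges determine the projection, so $f(G,M)\leq 2W|R|$.

Suppose instead that $M$ uses no chain, so that $M_0\cap R=\emptyset$. Let $S_0$ be a smallest forcing set of $M_0$ in $G_0$, and note that $S_0\subseteq M$. The projection of any perfect matching containing $S_0$ also contains $S_0$, and hence equals $M_0$. So $S_0\cup T$ forces $M$, and $f(G,M)\leq 2W|R|+F(G_0;R)$.

For the lower bound, take a perfect matching $M_0$ of $G_0$ that avoids $R$ and has $f(G_0,M_0)=F(G_0;R)$. Let $M$ consist of $M_0$ and all rungs, and let $S$ force $M$ in $G$. By Claim~\ref{cl:rungs}, each chain contains at least $2W$ edges of $S$. Call $e\in R$ \emph{paid} if its chain contains more than $2W$ of them. Let $S_0$ consist of $S\cap M_0$ and, for each paid edge $e$, the edge of $M_0$ at the endpoint of $e$ in $A$. Then $|S|\geq 2W|R|+|S_0|$, so it suffices to show that $S_0$ forces $M_0$ in $G_0$.

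Suppose that an $M_0$-alternating cycle $Z$ of $G_0$ avoids $S_0$. Then $Z$ contains no paid edge. So for every $e\in R$ on $Z$, Claim~\ref{cl:rungs} shows that $S$ meets each copy in the chain of $e$ exactly in $a_2b_2$ and $a_4b_4$. Replace each such $e$ by the path that follows the connectors of its chain and crosses every copy along $b_5,a_5,b_1,a_1$. This path alternates between edges outside $M$ and rungs, it begins and ends with a connector, and it avoids $S$. We obtain an $M$-alternating cycle of $G$ that avoids $S$, a contradiction. \hfill$\square$

\medskip

\noindent\emph{Proof of Theorem~\ref{thr:max}.} Membership in $\Sigma_2^p$ was observed in Section~\ref{sec:def}. Given $\psi$, apply Lemma~\ref{lem:forbid} to $G(\psi)$ and $R$, and then apply Lemma~\ref{lem:degree}. This produces, in polynomial time, a bipartite graph $G$ of maximum degree $3$ with $F(G)=2W|R|+F(G(\psi);R)$, where $W=|V(G(\psi))|$. By Lemma~\ref{lem:main}, we have $F(G)\geq 2W|R|+N+1$ if and only if some assignment of $X$ is not extendable. \hfill$\square$

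\section{Proof of Theorem~\ref{thr:min}}\label{sec:min}

\subsection{From a planar $3$-SAT formula to a linked graph}

A \emph{linked graph} is a bipartite multigraph drawn in the plane without crossings, together with a set of pairwise disjoint simple curves called \emph{links}. Each link joins interior points of two distinct edges and is otherwise disjoint from the drawing. Each edge meets at most one link, and among any set of parallel edges at most one meets no link. A perfect matching \emph{agrees} on a link if it contains both edges of the link or neither. Otherwise it \emph{splits} the link.

We reduce from planar $3$-SAT, that is, satisfiability of CNF formulas with at most three literals per clause whose variable--clause incidence graph is planar. This problem is NP-complete~\cite{Lic}. By repeating literals, we may assume that each clause has exactly three occurrences of literals. This only adds parallel edges to the incidence graph.

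\begin{lemma}\label{lem:agree}
Given a planar $3$-SAT formula $\varphi$, one can construct in polynomial time a linked graph that has a perfect matching, and that has a perfect matching agreeing on all links if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.5cm,y=1.2cm,font=\small]
\draw (0,0)--(3,0);
\draw (0,2)--(3,2);
\draw (0,0) .. controls (-0.5,0.6) and (-0.5,1.4) .. (0,2);
\draw (0,0) .. controls (0.5,0.6) and (0.5,1.4) .. (0,2);
\draw (3,0) .. controls (3.5,0.6) and (3.5,1.4) .. (3,2);
\draw (3,0) .. controls (2.5,0.6) and (2.5,1.4) .. (3,2);
\draw (1.5,0.4)--(1.5,1.6);
\draw (1.5,0.4) .. controls (1.0,0.7) and (1.0,1.3) .. (1.5,1.6);
\draw (1.5,0.4) .. controls (2.0,0.7) and (2.0,1.3) .. (1.5,1.6);
\draw[dotted,thick] (0.375,1)--(1.125,1);
\draw[dotted,thick] (1.875,1)--(2.625,1);
\draw[dotted,thick] (-0.375,1)--(-1,1);
\draw[dotted,thick] (3.375,1)--(4,1);
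\draw[dotted,thick] (1.5,2)--(1.5,2.6);
\foreach \p in {(0,0),(3,2),(1.5,0.4)} {\draw[fill=black] \p circle (2.2pt);}
\foreach \p in {(3,0),(0,2),(1.5,1.6)} {\draw[fill=white] \p circle (2.2pt);}
\node at (-0.48,1.45) {$o_1$}; \node at (3.48,1.45) {$o_2$}; \node at (2.1,2.17) {$o_3$};
\node at (0.2,1) {$i_1$}; \node at (2.8,1) {$i_2$};
\node at (1.05,1.45) {$g_1$}; \node at (1.95,1.45) {$g_2$}; \node at (1.64,1) {$g_0$};
\end{tikzpicture}
\caption{The clause gadget. Links are dotted.}
\label{fig:clause}
\end{figure}

\begin{proof}
The gadget of a variable with $d\geq 1$ occurrences is a cycle whose sides are numbered $1,\dots,4d$. For its $k$-th occurrence, we double side $4k-1$ if the occurrence is positive, and side $4k$ if it is negative. The outer of the two parallel edges is the \emph{port} of the occurrence. A perfect matching of the gadget takes one edge from every odd side, which we read as true, or one edge from every even side, which we read as false. Thus the ports of false occurrences are never used, while any set of ports of true occurrences can be used.

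The gadget of a clause is shown in Figure~\ref{fig:clause}. It is a $4$-cycle in which two opposite sides are doubled, with outer edges $o_1,o_2$ and inner edges $i_1,i_2$. One of the other two sides is called $o_3$. Inside the cycle we place two vertices joined by three parallel edges $g_1,g_0,g_2$, and we link $i_1$ with $g_1$ and $i_2$ with $g_2$.

Consider a perfect matching of the clause gadget that agrees on these two links. It cannot contain both $g_1$ and $g_2$, so it cannot contain both $i_1$ and $i_2$. Hence it contains at least one of $o_1,o_2,o_3$. Conversely, for each $k$ there is such a matching that contains $o_k$ and neither of the other two. We can take $\{o_1,i_2,g_2\}$, or $\{o_2,i_1,g_1\}$, or $o_3$ together with the opposite side and $g_0$.

In a plane drawing of the incidence graph, replace each vertex by its gadget, numbering the occurrences in their cyclic order around that vertex. The ports and the edges $o_k$ lie on the outer boundaries of their gadgets. So each incidence edge can be turned into a link between the port of the occurrence and the corresponding edge $o_k$. This gives a linked graph, and each of its components has a perfect matching.

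If a perfect matching agrees on all links, then every clause is linked to a used port, so the assignment read from the variable gadgets satisfies $\varphi$. Conversely, given a satisfying assignment, select one true occurrence in each clause. There is a perfect matching that uses exactly the ports and the edges $o_k$ of the selected occurrences, and agrees on all links.
\end{proof}

Orient every edge from $A$ to $B$. Each end of a link then meets its edge either from the left or from the right. We call a link \emph{aligned} if both of its ends are of the same kind.

\begin{lemma}\label{lem:split}
Given a planar $3$-SAT formula $\varphi$, one can construct in polynomial time a linked graph $G_0$ whose links are all aligned, that has a perfect matching, and that has a perfect matching splitting all links if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
We start from the linked graph of Lemma~\ref{lem:agree} and modify each of its links. Let $e$ and $e'$ be the edges of the link.

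If the link is not aligned, subdivide $e'$ into a path of length three, so that the link ends on the middle edge $e''$. Since $e''$ is oriented against $e'$, the link becomes aligned. The subdivision induces a bijection between perfect matchings, under which $e''$ is used if and only if $e'$ was not. So the new link is split exactly when the old one was agreed on.

If the link is aligned, cut out a short piece of it and insert a small new $4$-cycle in the gap. The two remaining parts of the curve become two links, which end from the outside on opposite sides $g$ and $g'$ of the $4$-cycle. These two ends are of the same kind, and by exchanging the two color classes of the $4$-cycle if necessary we make both new links aligned. A perfect matching of the $4$-cycle contains both of $g,g'$ or neither, and both options are available. So the two new links can be split simultaneously if and only if the matching contains both of $e,e'$ or neither.
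\end{proof}

\subsection{From links to ladders}

Let $G_0$ be the linked graph of Lemma~\ref{lem:split}, let $n_0$ be its number of vertices, and let $L$ be a positive multiple of $4$. We build a graph $G_L$ by replacing every link with a \emph{ladder}.

Consider a link between $e=uv$ and $e'=u'v'$, with $u,u'\in A$. Delete $e$ and $e'$, and add vertices $a_1,\dots,a_L\in A$ and $b_1,\dots,b_L\in B$. Write
$$a_0:=u',\qquad b_0:=v,\qquad a_{L+1}:=u,\qquad b_{L+1}:=v'.$$
Add the edges $a_ib_{i+1}$ and $b_ia_{i+1}$ for $0\leq i\leq L$, and the rungs $a_ib_i$ for $1\leq i\leq L$. The pair $\{a_i,b_i\}$ is \emph{column} $i$ of the ladder.

Since $L$ is even, this amounts to subdividing $e$ into the path $v,a_1,b_2,\dots,b_L,u$, subdividing $e'$ into the path $u',b_1,a_2,\dots,a_L,v'$, and adding the rungs between the two paths. Because the link is aligned, $e$ and $e'$ cross a thin strip around it in opposite directions, so $v$ and $u'$ are reached from the same side of the strip. The rungs can therefore be drawn in the strip, parallel to the link. Thus $G_L$ is a simple planar bipartite graph.

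Every perfect matching of $G_0$ extends to one of $G_L$. Indeed, if it contains only $e$, use all edges $b_ia_{i+1}$ of the ladder. If it contains only $e'$, use all edges $a_ib_{i+1}$. If it contains neither, use all rungs. If it contains both, use the four edges at $u,v,u',v'$ and the rungs of columns $2,\dots,L-1$.

\begin{lemma}\label{lem:ladder}
Let $M$ be a perfect matching of $G_L$. In each ladder, one of the following holds:
\begin{enumerate}[(a)]
\item the edges of $M$ in the ladder are exactly the edges $a_ib_{i+1}$, $0\leq i\leq L$;
\item the edges of $M$ in the ladder are exactly the edges $b_ia_{i+1}$, $0\leq i\leq L$;
\item $M$ contains both of $a_0b_1,b_0a_1$ or neither, and the ladder contains $L/4$ vertex-disjoint $M$-alternating cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $[e]=1$ if $e\in M$ and $[e]=0$ otherwise, and let $\delta_i:=[a_ib_{i+1}]-[b_ia_{i+1}]$. For $1\leq i\leq L$, the vertices $a_i$ and $b_i$ are each covered once, so
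$$[a_ib_{i+1}]+[b_{i-1}a_i]=1-[a_ib_i]=[b_ia_{i+1}]+[a_{i-1}b_i].$$
This gives $\delta_i=\delta_{i-1}$. If the common value of the $\delta_i$ is $1$, we are in case (a). If it is $-1$, we are in case (b).

Suppose it is $0$. Then, for each $i$, the matching $M$ contains both edges between columns $i$ and $i+1$ or neither. Partition columns $1,\dots,L$ into $L/4$ blocks of four consecutive columns. If $M$ contains the two edges between two consecutive columns of a block, these form an alternating $4$-cycle with two rungs. Otherwise, the two middle columns of the block are matched by their rungs, and again they span an alternating $4$-cycle.
\end{proof}

\subsection{From assignments to forcing sets, and back}

\begin{lemma}\label{lem:gap}
If $\varphi$ is satisfiable, then $f(G_L)\leq n_0$. Otherwise, $f(G_L)\geq L/4$.
\end{lemma}

\begin{proof}
If $\varphi$ is satisfiable, take a perfect matching of $G_0$ that splits all links. It extends to a perfect matching $M$ of $G_L$ in which every ladder is in case (a) or (b) of Lemma~\ref{lem:ladder}. Let $S$ be the set of the at most $n_0$ edges of $M$ that cover vertices of $G_0$. Any perfect matching containing $S$ coincides with $M$ on all edges incident to vertices of $G_0$. In particular, in each ladder it contains exactly one of $a_0b_1,b_0a_1$, the same one as $M$. By Lemma~\ref{lem:ladder}, it coincides with $M$ on the whole ladder. Hence $S$ forces $M$.

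Conversely, let $M$ be a perfect matching of $G_L$ with $f(G_L,M)<L/4$. Then no ladder is in case (c). In case (a) the ladder covers $u'$ and $v'$, and we replace it by $e'$. In case (b) it covers $u$ and $v$, and we replace it by $e$. The result is a perfect matching of $G_0$ that splits all links, so $\varphi$ is satisfiable.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thr:min}.} Membership in NP was observed in Section~\ref{sec:def}. Fix $\varepsilon\in(0,1)$ and an integer $t\geq 2/\varepsilon$, and let $L:=4n_0^{\,t}$. The linked graph $G_0$ has $O(n_0)$ edges, hence $O(n_0)$ links, so $G_L$ has $O(n_0^{\,t+1})$ vertices and edges. Lemma~\ref{lem:degree} turns it into a planar bipartite graph $G$ of maximum degree $3$ with $n=O(n_0^{\,t+1})$ vertices and $f(G)=f(G_L)$.

By Lemma~\ref{lem:gap}, we have $f(G)\leq n_0$ if $\varphi$ is satisfiable, and $f(G)\geq n_0^{\,t}$ otherwise. This proves NP-hardness. Moreover, $(t+1)(1-\varepsilon)<t-1$, so $n^{1-\varepsilon}<n_0^{\,t-1}$ once $n_0$ exceeds a constant depending on $\varepsilon$. An $n^{1-\varepsilon}$-approximation would therefore decide whether $\varphi$ is satisfiable. \hfill$\square$

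\section{Consequences of Theorems~\ref{thr:max} and~\ref{thr:min}}\label{sec:last}

A perfect matching can also be singled out by deleting edges. An \emph{anti-forcing set} of $M$ is a set $T\subseteq E(G)\setminus M$ such that $M$ is the only perfect matching of $G-T$~\cite{VT,LYZ}. Equivalently, $T$ meets every $M$-alternating cycle. Let $\af(G,M)$ be the minimum size of such a set, and let $\af(G)$ and $\Af(G)$ be the minimum and the maximum of $\af(G,M)$ over all perfect matchings. Thus $\af(G)$ is the least number of edges whose deletion leaves a graph with exactly one perfect matching.

\begin{corollary}
Deciding whether $\Af(G)\geq k$ is $\Sigma_2^p$-complete for bipartite graphs of maximum degree $3$. Deciding whether $\af(G)\leq k$ is NP-complete for planar bipartite graphs of maximum degree $3$. Unless P=NP, there is no $\varepsilon>0$ for which $\af(G)$ can be approximated on the latter graphs within a factor $n^{1-\varepsilon}$ in polynomial time.
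\end{corollary}

\begin{proof}
Membership in $\Sigma_2^p$ and in NP follows as in Section~\ref{sec:def}. Given $G$, let $\hat G$ be obtained by replacing every edge $e$ with a path $P_e$ of length three. This preserves planarity, bipartiteness, and maximum degree $3$, and for such degrees it multiplies the number of vertices by at most $4$. A perfect matching $M$ of $G$ corresponds to the perfect matching $\hat M$ of $\hat G$ that takes the two outer edges of $P_e$ if $e\in M$, and the middle edge otherwise. This is a bijection, and the $\hat M$-alternating cycles are the subdivisions of the $M$-alternating cycles. By Theorems~\ref{thr:max} and~\ref{thr:min}, it suffices to prove that $\af(\hat G,\hat M)=f(G,M)$.

If $S$ forces $M$, then the middle edges of the paths $P_e$ with $e\in S$ form an anti-forcing set of $\hat M$. Conversely, let $T$ be an anti-forcing set of $\hat M$. For each $e$ such that $T$ meets $P_e$, select the edge of $M$ at one endpoint of $e$. Every $M$-alternating cycle through $e$ contains the selected edge. So we have selected at most $|T|$ edges, and they force $M$.
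\end{proof}

Finally, we consider the forcing spectrum, which is the subject of~\cite{AHM,GK}.

\begin{corollary}
The following problem is $\Sigma_2^p$-complete. {\bf Given:} A bipartite graph $G$ of maximum degree $3$ and $k\in\N$. {\bf Decide:} Whether $k$ belongs to the forcing spectrum of $G$.
\end{corollary}

\begin{proof}
The problem asks for a perfect matching and a forcing set of size $k$ such that all smaller sets fail to force the matching, so it is in $\Sigma_2^p$. Given $\psi$ as in Section~\ref{sec:reduction}, add two new variables $y,y'$ to $Y$, add the literal $y$ to every clause, and then add the clauses $(\neg y\vee y')$ and $(\neg y\vee\neg y')$. The new formula $\psi'$ has the same extendable assignments as $\psi$. Moreover, by setting $y$ to true, every assignment of $X$ can be extended so that only one clause is falsified.

Let $G$, $W$, $R$, and $N$ be obtained from $\psi'$ as in the proof of Theorem~\ref{thr:max}, and let $k:=2W|R|+N+1$. Lemma~\ref{lem:complete} gives $F(G(\psi');R)\leq N+1$, so $F(G)\leq k$. Hence $k$ belongs to the forcing spectrum of $G$ if and only if $F(G)\geq k$, that is, if and only if some assignment of $X$ is not extendable.
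\end{proof}

\end{document}
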